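\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\DD{{\mathbb D}}
\newcommand\E{{\mathcal E}}
\newcommand\re{\operatorname{Re}}
\newcommand\sign{\operatorname{sign}}

\title{Ring singularities of the Tomimatsu--Sato solutions with an arbitrary integer distortion parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the ergosurfaces and ring singularities of the Tomimatsu--Sato solutions for every value $n$ of the distortion parameter. These solutions of the vacuum Einstein equations describe the field of a mass $M$ with angular momentum $J$, the case $n=1$ being the Kerr solution. When $0<|J|<M^2$ there are exactly $n$ ring singularities, all of them in the equatorial plane. When $|J|>M^2$ there are exactly $n^2$, and only $n$ of them are equatorial. Each ring is a curvature singularity.
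\end{abstract}

\section{Introduction and results}

A stationary and axially symmetric vacuum metric
\begin{equation}\label{metric}
ds^2=-h(dt-\omega\, d\phi)^2+h^{-1}\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\right]
\end{equation}
is determined by a complex solution $\xi(\rho,z)$ of the Ernst equation \cite{Er}
\begin{equation}\label{ernst}
(|\xi|^2-1)\Delta\xi=2\bar\xi\,(\xi_\rho^2+\xi_z^2),\qquad \Delta=\partial_\rho^2+\rho^{-1}\partial_\rho+\partial_z^2 .
\end{equation}
One has $h=\re\E$, where $\E=(\xi-1)/(\xi+1)$, and $\omega,\gamma$ are found by quadratures. The curves $|\xi|=1$ are the ergosurfaces. The points off the axis where $\xi=-1$, so that $\E$ is infinite, are the ring singularities.

In 1972--73, Tomimatsu and Sato \cite{TS1,TS2} found asymptotically flat solutions labelled by a distortion parameter $n=1,2,3,4$ (usually written $\delta$). Yamazaki and Hori extended the family to every positive integer $n$ (\cite{YH,Ya}), and Cosgrove to non-integer values \cite{Co}. The singularities of these metrics have been studied ever since, because they are the reason why the family provides no new black holes (see \cite{Ba,GR,KH,LB,Ma,Ma2}). Most of this work concerns $n=2$, or a few small values of $n$, and relies on the explicit form of $\xi$. For general $n$, Yamazaki \cite{Ya} showed that the ergosurfaces are simple zeros of $h$ and that the ring singularities are of first order.

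Finding all the rings amounts to finding all the real zeros of a complex polynomial of degree $n^2$ in two variables. For slow rotation, the description which goes back to \cite{TS2} places them in the equatorial plane, on every second ergosurface. We know of no proof, valid for every $n$, that there are no others. For fast rotation we know of no count for general $n$. In this paper we solve the problem in both regimes, and the two answers turn out to be very different.

We write $q=J/M^2$ and assume, with no loss for rotating non-extreme solutions, that $q>0$ and $q\ne1$. Set
\begin{equation}\label{kappa}
p=\sqrt{|1-q^2|},\qquad \kappa=\begin{cases}1,&q<1,\\-i,&q>1,\end{cases}\qquad\mbox{so that}\quad \kappa^2p^2+q^2=1 .
\end{equation}
In units for which $M=n/p$, the spheroidal coordinates are given by
\begin{equation}\label{coord}
z=xy,\qquad \rho^2=(x^2-\kappa^2)(1-y^2),\qquad (x,y)\in\Sigma=\RR\times(-1,1).
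\end{equation}
The equatorial plane is $y=0$. If $q<1$, each of the regions $x>1$ and $x<-1$ is a copy of the half plane $\rho>0$, and the first one is the exterior of the source. If $q>1$, the strip $\Sigma$ is a double cover of that half plane, branched at $x=y=0$, and the sheet $x>0$ contains the end of positive mass.

\begin{definition}\label{defgf}
Let $\pi_0(t)=t$ and $\pi_{j+1}(t)=(t^2-1)\pi_j'(t)$, and put
\begin{equation}\label{entries}
m_{j,l}=\kappa p\,\pi_{j+l}(x/\kappa)-iq(-1)^l\pi_{j+l}(y).
\end{equation}
The $n$-th Tomimatsu--Sato potential is $\xi=g/f$, where
\begin{equation}\label{gf}
g=\det(m_{j,l})_{j,l=0}^{n-1},\qquad f=\det(m_{j,l})_{j,l=1}^{n-1}
\end{equation}
(an empty determinant is $1$). We also set $A=|g|^2-|f|^2$.
\end{definition}

For $n=1$ this is the Kerr potential $\xi=px-iqy$. The representation (\ref{gf}) of the Tomimatsu--Sato family was conjectured by Nakamura \cite{Na}, partly established in \cite{FKY}, and recently proved by Melikyan and Pinzul \cite{MP}. Since $h=A/|g+f|^2$, the ergosurfaces are the zeros of $A$ and the ring singularities are the zeros of $g+f$.

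Our results are arranged in the following way.

In Section \ref{sint} we show that $g$ and $f$ are the leading coefficients of the solution of a two point interpolation problem. This is a confluent form of Neugebauer's description of the multi-soliton solutions \cite{Ne}; that the Tomimatsu--Sato solutions arise when Kerr solutions coalesce is known from \cite{KN,TS3}. What we need is that this problem never degenerates. We also check (\ref{ernst}) there, so that our proofs do not depend on \cite{MP}.

In Section \ref{serg} we prove that the values of $\xi^2$ along an ergosurface are the values on the real line of a rational function with very few critical points. The underlying symmetry, whose orbits are the level curves of
\begin{equation}\label{eta}
\eta=\frac{x^2-\kappa^2}{1-y^2},
\end{equation}
is the one behind Cosgrove's separation of variables \cite{Co}.

Section \ref{sslow} deals with $q<1$. In Theorem \ref{thslow} we prove that there are numbers $x_1>\cdots>x_n>1$ such that the ergosurfaces are the curves $\eta=x_j^2-1$, and that \emph{the ring singularities are exactly the $n$ points}
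$$
(x,y)=((-1)^jx_j,0),\qquad j=1,\ldots,n .
$$
Thus $\lfloor n/2\rfloor$ of them lie in the exterior region. The equatorial part of this statement is the traditional picture. The new point is that there is no ring off the equatorial plane, for any $n$.

Section \ref{sfast} deals with $q>1$. In Theorem \ref{thfast} we prove that the ergosurfaces are $n$ nested ellipses, and that $\xi$ wraps the $j$-th one monotonically $2j-1$ times around the unit circle. Hence \emph{there are exactly}
$$
1+3+\cdots+(2n-1)=n^2
$$
\emph{ring singularities, of which $n^2-n$ lie off the equatorial plane}. The sheet $x>0$ contains $\lfloor n^2/2\rfloor$ rings, none of them equatorial. The proof turns the equation $A=0$ into an eigenvalue problem of Carath\'eodory--Fej\'er--Takagi type \cite{Ta,AAK}.

Finally, in Section \ref{scurv} we show that the curvature is unbounded at each of these rings.

\section{Preliminaries}

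For a polynomial or a germ $\varphi$ in a variable $k$ we write $\bar\varphi(k)=\overline{\varphi(\bar k)}$. The open unit disc is $\DD$, and $E$ is the $n\times n$ matrix whose only nonzero entry is a $1$ in position $(0,0)$. Note that
\begin{equation}\label{gcf}
\det\left[(m_{j,l})_{j,l=0}^{n-1}-cE\right]=g-cf,\qquad c\in\CC .
\end{equation}
In this section and in Lemmas \ref{luni}, \ref{llead}, \ref{ldet} and \ref{lfac} we also admit the auxiliary values $q=1$, $p=0$, $\kappa=-i$.

Let $H(t)=(\pi_{j+l}(t))_{j,l=0}^{n-1}$. Let $G(t)$ be its determinant and $F(t)$ the minor obtained by removing the row and column of index $0$. The first lemma is the well known static case of (\ref{gf}).

\begin{lemma}\label{lstatic}
With $C_n=\prod_{j=0}^{n-1}j!^2$, we have
\begin{equation}\label{GF}
G(t)\pm F(t)=C_n(t^2-1)^{n(n-1)/2}(t\pm1)^n .
\end{equation}
\end{lemma}

\begin{proof}
The left hand side is $\tau_n=\det(L^{j+l}(t\pm1))_{j,l=0}^{n-1}$, where $L=(t^2-1)\,d/dt$. Sylvester's identity gives $\tau_{n+1}\tau_{n-1}=\tau_n^2L^2\log\tau_n$. If (\ref{GF}) holds for $n$, then $L^2\log\tau_n=n^2(t^2-1)$, and the result follows by induction from $\tau_0=1$, $\tau_1=t\pm1$.
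\end{proof}

\begin{lemma}\label{lsym}
The change $y\to-y$ conjugates $g$ and $f$. The change $(x,y)\to(-x,-y)$ multiplies them by $(-1)^n$ and $(-1)^{n-1}$, respectively. In particular $A$ is even in $x$ and in $y$, and
\begin{equation}\label{sym}
\xi(x,-y)=\overline{\xi(x,y)},\qquad \xi(-x,-y)=-\xi(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Since $\pi_j(-t)=(-1)^{j+1}\pi_j(t)$, we have $m_{j,l}(-x,-y)=(-1)^{j+l+1}m_{j,l}(x,y)$. For the same reason, $m_{j,l}(x,-y)$ equals $\overline{m_{l,j}(x,y)}$ if $\kappa=1$, and $(-1)^{j+l}\overline{m_{j,l}(x,y)}$ if $\kappa=-i$.
\end{proof}

We call a point of $\Sigma$ \emph{ordinary} if $(x^2-\kappa^2)(x^2-\kappa^2y^2)\ne0$.

\begin{lemma}\label{lspecial}
The polynomial $A$ does not vanish at the points of $\Sigma$ which are not ordinary. If $p=0$, it does not vanish at any point of $\Sigma$.
\end{lemma}

\begin{proof}
By (\ref{GF}), $G^2-F^2$ has no zeros in $(-1,1)$. Let $\kappa=1$. For $x=\pm1$ we have $H(x)=\pm E$, and hence
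$$
A=q^{2n-2}\left(q^2G(y)^2+p^2F(y)^2-F(y)^2\right)=q^{2n}(G(y)^2-F(y)^2).
$$
For $x=y$, the matrix $(m_{j,l})$ is $H(y)$ with its columns multiplied by the unimodular numbers $p\mp iq$, so $A=G(y)^2-F(y)^2$. The line $x=-y$ follows by symmetry.

Let $\kappa=-i$. Only the origin is not ordinary. There $g$ and $f$ are nonzero multiples of $G(0)$ and $F(0)$, and exactly one of these two numbers is zero. Finally, if $p=0$ then $A=G(y)^2-F(y)^2$.
\end{proof}

\section{Which interpolation problem do $g$ and $f$ solve?}\label{sint}

Fix an ordinary point. The real quadratic polynomial
$$
r^2=(k-z)^2+\rho^2
$$
has two simple zeros, and its values at $k=\pm\kappa$ are $(x\mp\kappa y)^2\ne0$. Near each of the nodes $\pm\kappa$ we denote by $r(k)$ its analytic square root with
$$
r(\pm\kappa)=x\mp\kappa y .
$$
We also put $\alpha_\pm=iq\pm\kappa p$, so that $\alpha_+\alpha_-=-1$.

\begin{definition}
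An \emph{interpolating pair} is a pair of polynomials $(Q,P)$ in $k$, with $\deg Q\le n$ and $\deg P\le n-1$, such that for both signs
\begin{equation}\label{interp}
Q-\alpha_\pm rP=O((k\mp\kappa)^n),\qquad k\to\pm\kappa .
\end{equation}
We write $Q_n$ and $P_{n-1}$ for the coefficients of $k^n$ in $Q$ and of $k^{n-1}$ in $P$.
\end{definition}

If one member of an interpolating pair is zero, the other is divisible by $(k^2-\kappa^2)^n$ and is zero too. To a nonzero pair we associate
\begin{equation}\label{sigW}
\sigma=\frac{Q^2}{r^2P^2},\qquad W=r^2(Q'P-QP')-(k-z)QP,
\end{equation}
which are related by
\begin{equation}\label{dlog}
\frac{\sigma'}{\sigma}=\frac{2W}{r^2PQ}.
\end{equation}

\begin{lemma}\label{luni}
The interpolating pairs form a space of dimension one. For a nonzero pair, $(Q_n,P_{n-1})\ne(0,0)$, and $W$ is a nonzero polynomial of degree at most $2n-1$ which is divisible by $(k^2-\kappa^2)^{n-1}$.
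\end{lemma}

\begin{proof}
Nonzero pairs exist, since (\ref{interp}) imposes $2n$ conditions on $2n+1$ coefficients. For such a pair $\sigma$ is not constant, because $r^2$ is not the square of a rational function. Hence $W\ne0$. Near a node, put $w=\alpha_\pm r$ and $\varphi=Q-wP$. Then
$$
W=\frac{r^2}{w}\left(\varphi'\,wP-\varphi\,(wP)'\right),
$$
which gives the divisibility. If $\deg Q\le d$ and $\deg P\le d-1$, the terms in $k^{2d}$ cancel in (\ref{sigW}), so $\deg W\le2d-1$. As $\deg W\ge2n-2$, we cannot take $d=n-1$. That is, $(Q_n,P_{n-1})\ne(0,0)$.

For two pairs $(Q,P)$ and $(\tilde Q,\tilde P)$, the polynomial $Q\tilde P-\tilde QP$ has degree less than $2n$ and is divisible by $(k^2-\kappa^2)^n$, so it is zero. The vectors $(Q_n,P_{n-1})$ and $(\tilde Q_n,\tilde P_{n-1})$ are then proportional, and by what we have just proved so are the pairs.
\end{proof}

\begin{lemma}\label{llead}
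There is a nonzero interpolating pair with $(Q_n,P_{n-1})=(g,f)$. In particular, $g$ and $f$ have no common zero in $\Sigma$.
\end{lemma}

\begin{proof}
\textit{First step.} For $k$ near $\kappa$ and $s$ near $-\kappa$ define
$$
X=\frac{r(k)+r(s)}{k-s},\quad Y=\frac{r(s)-r(k)}{k-s},\quad
\Psi=\frac{\alpha_+r(k)-\alpha_-r(s)}{k-s}=\kappa pX-iqY .
$$
At $(k,s)=(\kappa,-\kappa)$ we have $(X,Y)=(x/\kappa,y)$. With $d=(k-s)/2$,
$$
r(k)=d(X-Y),\quad r(s)=d(X+Y),\quad k-z=d(1-XY),\quad s-z=-d(1+XY),
$$
where the last two identities come from computing $r(s)^2-r(k)^2$. Using $rr'=k-z$ we get
\begin{align*}
2r(s)\partial_sX&=X^2-1,& 2r(s)\partial_sY&=Y^2-1,\\
-2r(k)\partial_kX&=X^2-1,& -2r(k)\partial_kY&=-(Y^2-1).
\end{align*}
Therefore $m_{j,l}$ is the value of $(2r(s)\partial_s)^j(-2r(k)\partial_k)^l\Psi$ at $(\kappa,-\kappa)$. By (\ref{gcf}) and triangular operations on rows and columns, $g-cf$ is a nonzero multiple of
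\begin{equation}\label{loewner}
\det\left(\partial_s^j\partial_k^l\,\frac{u_+(k)-u_-(s)}{k-s}\Big|_{(\kappa,-\kappa)}\right)_{j,l=0}^{n-1},\qquad u_\pm(k)=\alpha_\pm r(k)-ck .
\end{equation}

\noindent\textit{Second step.} The nontrivial linear combinations of the functionals $\varphi\mapsto\varphi^{(l)}(\kappa)$, $l<n$, are the residues at $\kappa$ of $\varphi P/(k-\kappa)^n$, with $P\ne0$ of degree less than $n$. Given $P$, let $R$ be the Taylor polynomial of order $n-1$ of $u_+P$ at $\kappa$. Replacing $u_+P$ by $R$ and using the residue theorem, we find
$$
\operatorname*{Res}_{k=\kappa}\frac{P(k)(u_+(k)-u_-(s))}{(k-s)(k-\kappa)^n}=-\frac{R(s)-u_-(s)P(s)}{(s-\kappa)^n}.
$$
So (\ref{loewner}) vanishes if and only if there are $P\ne0$ and $R$, of degree less than $n$, with $R-u_\pm P=O((k\mp\kappa)^n)$ for both signs. Putting $Q=R+ckP$, this says that the nonzero interpolating pairs satisfy $Q_n=cP_{n-1}$.

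The affine functions $g-cf$ and $Q_n-cP_{n-1}$ of $c$ thus have the same zeros, and the second one is not identically zero. Hence they differ by a nonzero factor. The points which are not ordinary are covered by Lemma \ref{lspecial}.
\end{proof}

\begin{lemma}\label{ldet}
Every interpolating pair satisfies
\begin{equation}\label{conj}
r\bar P-\alpha_\pm\bar Q=O((k\mp\kappa)^n).
\end{equation}
For the pair of Lemma \ref{llead},
\begin{equation}\label{pell}
Q\bar Q-r^2P\bar P=A\,(k^2-\kappa^2)^n .
\end{equation}
\end{lemma}

\begin{proof}
If $\kappa=1$, conjugation fixes the nodes and the germs $r$, and $\bar\alpha_\pm=1/\alpha_\pm$. If $\kappa=-i$, it interchanges the two nodes and the two germs, and $\bar\alpha_\mp=1/\alpha_\pm$. In both cases (\ref{conj}) is the conjugate of (\ref{interp}). The left hand side of (\ref{pell}) is then divisible by $(k^2-\kappa^2)^n$, and it only remains to compare the coefficients of $k^{2n}$.
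\end{proof}

The next lemma is not new, and we include its standard dressing proof for completeness. From now on we write $\zeta=z+i\rho$ when $\rho>0$, so that $r^2=(k-\zeta)(k-\bar\zeta)$.

\begin{lemma}\label{lernst}
The function $\xi=g/f$ satisfies (\ref{ernst}) at the ordinary points with $\rho>0$ and $f\ne0$. On the axis it takes the Tomimatsu--Sato values
$$
\xi(x,1)=\kappa p\,\frac{(x+\kappa)^n+(x-\kappa)^n}{(x+\kappa)^n-(x-\kappa)^n}-iq .
$$
\end{lemma}

\begin{proof}
For $y=1$ we have $(m_{j,l})=\kappa pH(x/\kappa)-iqE$, and (\ref{GF}) gives the axis values.

By continuity it is enough to prove (\ref{ernst}) where $B=|\xi|^2-1\ne0$. Normalize the pair by $(Q_n,P_{n-1})=(\xi,1)$; it then depends smoothly on the point. Put
$$
\Phi=\begin{pmatrix}Q&rP\\ r\bar P&\bar Q\end{pmatrix},\qquad \chi=\frac{k-\bar\zeta}{r},\qquad \partial=\frac{\partial}{\partial\zeta},\quad\bar\partial=\frac{\partial}{\partial\bar\zeta}.
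$$
By (\ref{interp}) and (\ref{conj}), the rows of $\Phi$, $\partial\Phi$ and $\bar\partial\Phi$ annihilate the constant vector $(1,-\alpha_\pm)^T$ to order $n$ at $\pm\kappa$. Hence every entry of $\partial\Phi\operatorname{adj}\Phi$ vanishes to order $n$ at both nodes. Since $r=\chi(k-\zeta)$ and $\partial r=-\chi/2$, the diagonal entries are polynomials of degree at most $2n$, and the other two are $\chi$ times such polynomials. The same holds for $\bar\partial$, with $\chi^{-1}$ in place of $\chi$. Dividing by $\det\Phi=B(k^2-\kappa^2)^n$ and looking at the leading coefficients, we get $\partial\Phi=U\Phi$ and $\bar\partial\Phi=\tilde U\Phi$, where
$$
U=\frac1B\begin{pmatrix}\bar\xi\,\partial\xi&-\chi\,\partial\xi\\-\chi\,\partial\bar\xi&\xi\,\partial\bar\xi\end{pmatrix},\qquad
\tilde U=\frac1B\begin{pmatrix}\bar\xi\,\bar\partial\xi&-\chi^{-1}\bar\partial\xi\\-\chi^{-1}\bar\partial\bar\xi&\xi\,\bar\partial\bar\xi\end{pmatrix}.
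$$
Now $\bar\partial\chi=\partial\chi^{-1}=-(\chi-\chi^{-1})/(4i\rho)$. The coefficient of $\chi$ in the upper right entry of $\bar\partial U-\partial\tilde U+[U,\tilde U]=0$ gives
$$
B\left(\partial\bar\partial\xi-\frac{\partial\xi-\bar\partial\xi}{4i\rho}\right)=2\bar\xi\,\partial\xi\,\bar\partial\xi ,
$$
which is (\ref{ernst}).
\end{proof}

\section{The potential along an ergosurface}\label{serg}

All the zeros of $A$ in $\Sigma$ are ordinary points with $\rho^2>0$. Indeed, they are ordinary by Lemma \ref{lspecial}. If $\rho^2<0$, then $r^2$ is negative on a real interval, and (\ref{pell}) with $A=0$ would force $P=Q=0$.

\begin{lemma}\label{lfac}
Consider an ordinary point with $\rho>0$ and a nonzero interpolating pair. Then $A=0$ if and only if $Q$ vanishes at one of the points $\zeta,\bar\zeta$, and $Q$ never vanishes at both. If $Q(\zeta')=0$ with $\zeta'\in\{\zeta,\bar\zeta\}$, then, after multiplying the pair by a constant,
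\begin{equation}\label{fac}
Q=(k-\zeta')N,\qquad P=\bar N,\qquad \frac{d\sigma}{\sigma}=\frac{c\,(k^2-\kappa^2)^{n-1}}{r^2N\bar N}\,dk ,
\end{equation}
where $c\ne0$ and $N$ is a polynomial of degree $n-1$ with no real zeros, except possibly at the nodes.
\end{lemma}

\begin{proof}
The equivalence follows by putting $k=\zeta$ in (\ref{pell}). If $Q(\zeta')=0$, then $W(\zeta')=0$ by (\ref{sigW}). Lemma \ref{luni} then shows that $W$ is a nonzero constant multiple of $(k^2-\kappa^2)^{n-1}(k-\zeta')$. In particular $Q$ does not vanish at $\bar\zeta'$.

Write $Q=(k-\zeta')N$. Multiplying (\ref{conj}) by $(k-\zeta')/r$, we see that $((k-\zeta')\bar P,\bar N)$ is also an interpolating pair. Hence $\bar P=aN$ and $\bar N=aP$ for some $a$, and $|a|=1$. Multiplying $(Q,P)$ by a square root of $a$, we obtain $P=\bar N$. The degree of $N$ is $n-1$ because $(Q_n,P_{n-1})\ne(0,0)$, and a real zero of $N$ is a zero of $W$. The last identity in (\ref{fac}) is (\ref{dlog}).
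\end{proof}

The real M\"obius transformations
$$
\varphi_\tau(k)=\frac{ak+\kappa^2b}{bk+a},\qquad
(a,b)=\begin{cases}(\cosh\tau,\sinh\tau),&q<1,\\(\cos\tau,\sin\tau),&q>1,\end{cases}
$$
fix both nodes. Given an ordinary point with $\rho>0$, we call its \emph{orbit} the continuous lift $(x_\tau,y_\tau)$, $\tau\in\RR$, of the curve $\zeta_\tau=\varphi_\tau^{-1}(\zeta)$ which passes through that point for $\tau=0$.

If $q<1$, then $\zeta_\tau$ runs over an arc on which $\arg\frac{\zeta-1}{\zeta+1}$ is constant. Since
$$
(\zeta-1)(\bar\zeta+1)=\left(\sqrt{x^2-1}+i\sqrt{1-y^2}\right)^2,
$$
the orbits are the arcs $\eta=\mbox{constant}$ in $x>1$ and in $x<-1$ (see (\ref{eta})).

If $q>1$, then $\zeta_\tau$ turns twice around a hyperbolic circle with centre $i$ as $\tau$ goes from $0$ to $2\pi$. On this circle $(|\zeta|^2+1)/\rho=\eta^{1/2}+\eta^{-1/2}$ is constant. Hence $(x_\tau,y_\tau)$ turns once around an ellipse $\eta=\mbox{constant}>1$.

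\begin{lemma}\label{lorbit}
Assume that $A=0$ at a point of $\Sigma$, and let $\sigma$ be the function (\ref{sigW}) at that point. Then $A$ vanishes on the whole orbit, and
\begin{equation}\label{transport}
\xi(x_\tau,y_\tau)^2=\begin{cases}\sigma(\coth\tau),&q<1,\\ \sigma(\cot\tau),&q>1.\end{cases}
\end{equation}
The map $\tau\mapsto\xi(x_\tau,y_\tau)$ is an immersion into the unit circle. Moreover, at each point of the orbit the differential of $\xi$ is invertible, $\xi_\rho^2+\xi_z^2=0$, and the gradient of $A$ is not zero.
\end{lemma}

\begin{proof}
Let $e=|b\zeta_\tau+a|$. From
$$
\varphi_\tau(k)-\zeta=\frac{k-\zeta_\tau}{(bk+a)(b\zeta_\tau+a)}
$$
we get $r_\tau(k)^2=e^2(bk+a)^2r(\varphi_\tau(k))^2$, where $r_\tau$ corresponds to the point $(x_\tau,y_\tau)$. By continuity in $\tau$, the germs at the nodes satisfy $r_\tau(k)=e(bk+a)r(\varphi_\tau(k))$. Hence
$$
\left((bk+a)^nQ(\varphi_\tau(k)),\ e^{-1}(bk+a)^{n-1}P(\varphi_\tau(k))\right)
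$$
is an interpolating pair at $(x_\tau,y_\tau)$, and its associated function is $\sigma\circ\varphi_\tau$. By Lemma \ref{llead}, the value of this function at $k=\infty$ is $\xi(x_\tau,y_\tau)^2$. This proves (\ref{transport}).

By (\ref{fac}), $|\sigma|=1$ on $\RR\cup\{\infty\}$, so $A=0$ on the orbit. Also by (\ref{fac}), the form $d\sigma/\sigma$ has no zeros on the Riemann sphere other than the nodes (at infinity, the degrees of numerator and denominator differ by two). This gives the immersion.

On $|\xi|=1$ the equation (\ref{ernst}) reduces to $\xi_z=\pm i\xi_\rho$. The differential of $\xi$ is not zero, and so it is invertible. The assertion on $A=|f|^2(|\xi|^2-1)$ follows.
\end{proof}

\section{Slowly rotating solutions have $n$ ring singularities}\label{sslow}

In this section $0<q<1$, so that $\kappa=1$ and $0<p<1$.

\subsection{The equatorial plane}

\begin{lemma}\label{lequator}
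The polynomial $A(x,0)$ has exactly $n$ zeros $x_1>\cdots>x_n$ in $(1,\infty)$, and $\xi(x_j,0)=(-1)^{j-1}$.
\end{lemma}

\begin{proof}
Let $V=(-i(-1)^l\pi_{j+l}(0))_{j,l=0}^{n-1}$. Since $\pi_j(0)=0$ for even $j$, the matrix $V$ is Hermitian. On $y=0$ we have
$$
g\mp f=\det(pH(x)+qV\mp E),\qquad A=(g-f)(g+f).
$$

\noindent\textit{First step: monotonicity.} For $x>1$ put $e^{2u}=(x-1)/(x+1)$. Then $(x^2-1)\,d/dx=d/du$ and $x=1+2\sum_{s\ge1}e^{2su}$. So $H(x)$ is the moment matrix of a positive discrete measure: if $v\in\CC^n$ and $v(t)=\sum_jv_jt^j$, then
$$
v^*H(x)v=|v(0)|^2+2\sum_{s=1}^\infty\left(\frac{x-1}{x+1}\right)^s|v(2s)|^2,\qquad x\ge1 .
$$
For $v\ne0$ this increases strictly to $+\infty$ with $x$, and by compactness the limit is uniform on the unit sphere. Let $\lambda_1\le\cdots\le\lambda_n$ be the eigenvalues of $pH+qV-E$, and $\lambda_1'\le\cdots\le\lambda_n'$ those of $pH+qV+E$. All of them are continuous and strictly increasing on $[1,\infty)$, and tend to $+\infty$. As $E\ge0$ has rank one,
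\begin{equation}\label{chain}
\lambda_1\le\lambda_1'\le\lambda_2\le\lambda_2'\le\cdots\le\lambda_n\le\lambda_n' .
\end{equation}

\noindent\textit{Second step: the signs at $x=1$.} There the two matrices are $qV+cE$, with $c=p-1<0$ and $c=p+1>0$. Let $V'$ be $V$ without the row and column of index $0$. The matrices $V$ and $V'$ are Hermitian and purely imaginary, so their spectra are symmetric about $0$. Moreover $|\det V|=|G(0)|$, $|\det V'|=|F(0)|$ and
$$
\det(qV+cE)=q^n\det V+cq^{n-1}\det V' .
$$
If $n$ is even, (\ref{GF}) gives $\det V\ne0=\det V'$. Then $qV+cE$ is invertible for every real $c$, and has $n/2$ negative eigenvalues. If $n$ is odd, then $\det V=0\ne\det V'$, and the Schur complement of $qV'$ in $qV+cE$ is $c$. There are then $(n+1)/2$ negative eigenvalues if $c<0$, and $(n-1)/2$ if $c>0$.

In both cases exactly $n$ terms of (\ref{chain}), necessarily the first $n$, are negative at $x=1$. Each of them has one zero in $(1,\infty)$, and the other terms have none. These zeros $x_1\ge\cdots\ge x_n$ belong alternately to $g-f$ and to $g+f$. They are distinct, because $g$ and $f$ have no common zero.
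\end{proof}

\subsection{There are no other rings}

\begin{lemma}\label{linj}
The function $\xi$ is injective on each orbit on which $A$ vanishes.
\end{lemma}

\begin{proof}
Take $\sigma$ as in Lemma \ref{lorbit}. By (\ref{fac}),
$$
\sigma=\frac{(k-\zeta')N^2}{(k-\bar\zeta')\bar N^2}.
$$
A logarithmic derivative has only simple poles, so (\ref{fac}) also shows that the zeros of $r^2N\bar N$ other than $\pm1$ are simple. Since $|\sigma|=1$ on $\RR\cup\{\infty\}$, we deduce two facts. The zeros of $\sigma$ have order at most two, and $\sigma$ has no critical value in $\DD\setminus\{0\}$.

Let $\Omega$ be a connected component of $\sigma^{-1}(\DD)$. By the second fact, $\sigma$ makes $\Omega\setminus\sigma^{-1}(0)$ a finite connected covering of $\DD\setminus\{0\}$. Such a covering is equivalent to $u\mapsto u^d$. Hence $\Omega$ contains a single zero of $\sigma$, of order $d$, and $d\le2$ by the first fact. So $\sigma$ takes each value at most twice in $\Omega$.

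Now write $\xi(x_\tau,y_\tau)=e^{i\theta(\tau)}$, where $\theta$ is strictly monotone by Lemma \ref{lorbit}. Suppose that $\xi$ takes the same value $\xi_0$ for $\tau_1<\tau_2$. Then $2\theta$ varies by at least $4\pi$ on $[\tau_1,\tau_2]$. By (\ref{transport}), $\sigma$ takes the value $\xi_0^2$ at three different points of the open arc $I=(\RR\cup\{\infty\})\setminus[-1,1]$.

Choose a compact subarc of $I$ with these three points in its interior. Along it, $\sigma$ is locally biholomorphic and has modulus one. Hence a thin connected collar on one side of the subarc is mapped into $\DD$, and this collar lies in a single component $\Omega$. The points of $\DD$ close to $\xi_0^2$ then have three preimages in $\Omega$, a contradiction.
\end{proof}

\begin{theorem}\label{thslow}
Let $n\ge1$ and $0<q<1$. There are numbers $x_1>\cdots>x_n>1$ such that the zero set of $A$ in $\Sigma$ is the union of the curves
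$$
\Gamma_j:\quad x^2-1=(x_j^2-1)(1-y^2),\qquad j=1,\ldots,n .
$$
The zeros of $g+f$ in $\Sigma$ are exactly the $n$ points $((-1)^jx_j,0)$. In particular, all the ring singularities are equatorial, and $\lfloor n/2\rfloor$ of them lie in the exterior region $x>1$.
\end{theorem}

\begin{proof}
The zeros of $A$ lie in $|x|>1$ and form a union of orbits, each of which meets $y=0$ once. The first assertion then follows from Lemmas \ref{lequator} and \ref{lsym}.

A zero $(x,y)$ of $g+f$ lies on one of these orbits, and $\xi(x,y)=-1$. By (\ref{sym}), $\xi(x,-y)=-1$ as well, and Lemma \ref{linj} forces $y=0$. Finally, $\xi(\pm x_j,0)=\pm(-1)^{j-1}$.
\end{proof}

\section{Rapidly rotating solutions have $n^2$ ring singularities}\label{sfast}

In this section $\kappa=-i$, and we let $q\ge1$ vary. We set $\beta=q+p\ge1$, so that the constant in (\ref{interp}) at the node $k=i$ is $\alpha_-=i\beta$.

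\subsection{An eigenvalue problem}

Consider a point $(x,0)$ with $x>0$. Then $\zeta=i\rho$ and $\rho=\sqrt{1+x^2}$. Both germs $r$ belong to the branch of $\sqrt{k^2+\rho^2}$ which is positive on $\RR$ and on the segment $[-i,i]$. Put
$$
t=\frac{\rho-1}{\rho+1},\qquad \lambda=\frac{k-i}{k+i},\qquad \mu=\frac{i(k-\zeta)}{r}.
$$
The map $x\mapsto t$ is an increasing bijection from $(0,\infty)$ onto $(0,1)$, and near $\lambda=0$
$$
\mu=\left(\frac{t-\lambda}{1-t\lambda}\right)^{1/2}=\sum_{j\ge0}\mu_j\lambda^j,\qquad \mu_0=\sqrt t .
$$
For $\epsilon=1$ write $\zeta'=\zeta$, and for $\epsilon=-1$ write $\zeta'=\bar\zeta$. Then
\begin{equation}\label{mueps}
(k-\zeta')/r=-i\epsilon\mu^\epsilon .
\end{equation}

We identify a polynomial $m(\lambda)$ of degree less than $n$ with its vector of coefficients, and write $m^*(\lambda)=\lambda^{n-1}\bar m(1/\lambda)$. The polynomials in $k$ of degree less than $n$ are those of the form $N=(k+i)^{n-1}m(\lambda)$, and then $\bar N=(k+i)^{n-1}m^*(\lambda)$. With $\mu_j=0$ for $j<0$, consider the real invertible matrices
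$$
T=(\mu_{j-l})_{j,l=0}^{n-1},\qquad S=(\mu_{n-1-j-l})_{j,l=0}^{n-1}.
$$
They depend on $t$ but not on $q$. The matrix $T$ represents multiplication by $\mu$ modulo $\lambda^n$. The symmetric matrix $S$ is $T$ with its rows reversed, so the moduli of its eigenvalues are the singular values of $T$. For real $e$,
\begin{equation}\label{cf}
Sm=e\bar m\quad\Longleftrightarrow\quad \mu m=e\,m^*+O(\lambda^n).
\end{equation}

\begin{lemma}\label{leig}
We have $A(x,0)=0$ if and only if $S$ has an eigenvalue $e$ with $|e|=\beta^\epsilon$, $\epsilon=\pm1$. In that case, if $m$ is a real eigenvector for $e$, then $m$ has no zeros on the unit circle, and
\begin{equation}\label{sigm}
\sigma^\epsilon=-\mu^2\left(\frac{m}{m^*}\right)^2,\qquad \xi(x,0)=-\epsilon\sign e .
\end{equation}
Moreover, as $e$ runs over the eigenvalues of $S$, repeated according to multiplicity, the $n$ numbers $\big|\log|e|\big|$ are positive and pairwise distinct.
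\end{lemma}

\begin{proof}
Assume $A(x,0)=0$, and write $N=(k+i)^{n-1}m_1(\lambda)$ in (\ref{fac}). By (\ref{mueps}), the condition (\ref{interp}) at $k=i$ reads $\mu^\epsilon m_1=-\epsilon\beta m_1^*+O(\lambda^n)$. Take $m=m_1$ if $\epsilon=1$, and $m=m_1^*$ if $\epsilon=-1$. Then (\ref{cf}) gives $Sm=-\epsilon\beta^\epsilon\bar m$. Hence the real or the imaginary part of $m$ is an eigenvector, with eigenvalue of modulus $\beta^\epsilon$.

Conversely, let $m$ be a real eigenvector with $|e|=\beta^\epsilon$. Take $m_1=m$ if $\epsilon=1$, and $m_1=m^*$ if $\epsilon=-1$, so that $\mu^\epsilon m_1=\beta(\sign e)m_1^*+O(\lambda^n)$. With $N=(k+i)^{n-1}m_1(\lambda)$, put
\begin{equation}\label{pair}
Q=-\epsilon(\sign e)(k-\zeta')N,\qquad P=\bar N .
\end{equation}
By (\ref{mueps}), this pair satisfies (\ref{interp}) at $k=i$. Conjugating that condition and multiplying by $(k-\zeta')/r$, we get (\ref{interp}) at $k=-i$. Lemma \ref{lfac} now shows that $A(x,0)=0$, and that $N$ has degree $n-1$ and no real zeros. The latter means that $m$ has no zeros on the unit circle. Both $N$ and $\bar N$ have leading coefficient $m(1)$, and (\ref{sigm}) follows.

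An eigenvalue of modulus $1$ would give a zero of $A$ for $p=0$, against Lemma \ref{lspecial}. Suppose that two independent real eigenvectors give the same value of $\big|\log|e|\big|$, and choose $q$ so that this value is $\log\beta$. By Lemma \ref{luni}, the two pairs (\ref{pair}) are proportional. If the two signs $\epsilon$ agree, this contradicts the independence. If they differ, $Q$ vanishes at both $\zeta$ and $\bar\zeta$, which contradicts Lemma \ref{lfac}.
\end{proof}

We can therefore number the eigenvalues of $S$ so that $|e_1(t)|>\cdots>|e_n(t)|$, and they are continuous functions of $t$. We set
$$
\ell_\nu(t)=\big|\log|e_\nu(t)|\big|,\qquad w_\nu=4\nu-2n-1,\qquad \nu=1,\ldots,n .
$$
The $w_\nu$ are odd and congruent modulo $4$, so no two of them are opposite. Hence the numbers $|w_\nu|$ are $1,3,\ldots,2n-1$ in some order.

\begin{lemma}\label{lmono}
For $0<t<1$ we have $e_\nu<-1$ if $2\nu\le n$, and $0<e_\nu<1$ if $2\nu>n$. Each $\ell_\nu$ is a decreasing bijection from $(0,1)$ onto $(0,\infty)$, and $\ell_\nu<\ell_{\nu'}$ whenever $|w_\nu|<|w_{\nu'}|$.
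\end{lemma}

\begin{proof}
\textit{First step: the limit $t\to0$.} Write $(1-\lambda)^{1/2}=\sum_jb_j\lambda^j$, with $b_j=0$ for $j<0$. Then $\mu_j=t^{1/2-j}(b_j+O(t^2))$. The principal minor of $S$ on a set $I$ of $\nu$ indices is thus
$$
t^{\nu(3/2-n)+2\sum_{j\in I}j}\left(\det(b_{n-1-j-l})_{j,l\in I}+o(1)\right).
$$
The exponent is smallest only for $I=\{0,\ldots,\nu-1\}$. Call $D_\nu$ the corresponding determinant, and put $D_0=1$. After reversing its columns, it is the Jacobi--Trudi determinant of the rectangular partition with $\nu$ rows and $n-\nu$ columns. The hook-content formula \cite[I.3, Example 4]{Mac} gives
$$
D_\nu=(-1)^{\nu(\nu-1)/2}\prod_{j=1}^{\nu}\prod_{l=1}^{n-\nu}\frac{l-j-1/2}{j+l-1}\ne0 .
$$
So the $\nu$-th elementary symmetric function of the eigenvalues is asymptotic to $D_\nu t^{\nu(\nu+1/2-n)}$. These exponents are strictly convex in $\nu$, and the Newton polygon of the characteristic polynomial gives
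\begin{equation}\label{asym}
e_\nu(t)\sim\frac{D_\nu}{D_{\nu-1}}\,t^{w_\nu/2},\qquad t\to0 .
\end{equation}
The negative factors in the double product are those with $l\le j$. On passing from $\nu-1$ to $\nu$, their number changes by $\nu$ if $2\nu\le n$, and by $2n-3\nu+1$ if $2\nu>n$. Hence $D_\nu/D_{\nu-1}$ is negative in the first case, where $w_\nu<0$, and positive in the second, where $w_\nu>0$.

This proves the stated inequalities for $e_\nu$ and $\ell_\nu$ when $t$ is small. They persist on $(0,1)$, because $S$ is invertible and because of the last part of Lemma \ref{leig}.

\medskip
\noindent\textit{Second step: monotonicity.} Fix $t_0$, and let $x_0>0$ and $q_0>1$ correspond to $t_0$ and to $\log\beta=\ell_\nu(t_0)$. Then $A(x_0,0)=0$ for $q=q_0$. As $A$ is even in $y$, Lemma \ref{lorbit} gives $\partial_xA(x_0,0)\ne0$. Hence, for each $q$ near $q_0$, the polynomial $A(x,0)$ has at most one zero near $x_0$. By Lemma \ref{leig}, $\ell_\nu$ is injective near $t_0$.

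Being continuous and locally injective, $\ell_\nu$ is strictly monotone. By (\ref{asym}), it tends to $\infty$ as $t\to0$. It tends to $0$ as $t\to1$, because $T$ then tends to the identity.
\end{proof}

\subsection{The winding numbers}

The following count of zeros is a case of Takagi's theorem (\cite{Ta}, see also \cite{AAK}). We give the short proof.

\begin{lemma}\label{lwind}
Let $m$ be a real eigenvector of $S$ for $e_\nu$. Then $m$ has $\nu-1$ zeros in $\DD$, and the winding number of $\mu^2(m/m^*)^2$ along the unit circle is $w_\nu$.
\end{lemma}

\begin{proof}
By Lemma \ref{leig}, $m$ has no zeros on the circle. If it has $d$ zeros in $\DD$, then $m^*$ has $n-1-d$. Since $|m|=|m^*|$ on the circle, we can write $m=B_1o$ and $m^*=B_2o$, where $B_1,B_2$ are Blaschke products of degrees $d$ and $n-1-d$, and $o$ has neither zeros nor poles in $\overline\DD$. Then (\ref{cf}) gives $\mu B_1=e_\nu B_2+O(\lambda^n)$.

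The polynomials $u$ of degree less than $n$ for which $u/B_1$ is analytic in $\DD$ form a space of dimension $n-d$. For them, $Tu$ is the truncation of the Taylor series of $e_\nu B_2u/B_1$, and Parseval's identity gives $\|Tu\|\le|e_\nu|\,\|u\|$. By the min-max principle, at least $n-d$ singular values of $T$ are at most $|e_\nu|$. That is, $d\ge\nu-1$.

The same argument for $T^{-1}$, with $B_1$ and $B_2$ interchanged, shows that at least $d+1$ singular values of $T$ are at least $|e_\nu|$. That is, $d\le\nu-1$. As $\mu^2$ has winding number $1$, the required winding number is $1+2(2d-n+1)=w_\nu$.
\end{proof}

\begin{theorem}\label{thfast}
Let $n\ge1$ and $q>1$. There are numbers $0<x_1<\cdots<x_n$ such that the zero set of $A$ in $\Sigma$ is the union of the ellipses
$$
\Gamma_j:\quad x^2+1=(x_j^2+1)(1-y^2),\qquad j=1,\ldots,n .
$$
The restriction of $\xi$ to $\Gamma_j$ is a covering of the unit circle with $2j-1$ sheets, and $\xi(x_j,0)=1$. Consequently:
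\begin{enumerate}
\item $g+f$ has exactly $n^2$ zeros in $\Sigma$, of which $2j-1$ lie on $\Gamma_j$;
\item the equatorial zeros are the $n$ points $(-x_j,0)$;
\item exactly $\lfloor n^2/2\rfloor$ zeros lie in the sheet $x>0$, and none on $x=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lorbit}, the zero set of $A$ is a union of ellipses $\eta=\mbox{constant}$, each of which contains one point $(x,0)$ with $x>0$. By Lemmas \ref{leig} and \ref{lmono}, there is exactly one such zero for each $\nu$, given by $\ell_\nu(t)=\log\beta$. These zeros are distinct and increase with $|w_\nu|$, so the $j$-th one has $|w_\nu|=2j-1$. Lemma \ref{lmono} also shows that $\epsilon\sign e_\nu=-1$ for every $\nu$, and (\ref{sigm}) gives $\xi(x_j,0)=1$.

Parametrize $\Gamma_j$ as the orbit of $(x_j,0)$, and write $\xi(x_\tau,y_\tau)=e^{i\theta(\tau)}$ with $\theta(0)=0$. By Lemma \ref{lorbit}, $\theta'$ never vanishes. As $\tau$ goes from $0$ to $2\pi$, the point $\cot\tau$ runs twice over $\RR\cup\{\infty\}$, which is the circle $|\lambda|=1$. By (\ref{transport}), (\ref{sigm}) and Lemma \ref{lwind}, the function $2\theta$ changes by $\pm4\pi(2j-1)$. This proves the covering property, and part 1. Part 2 holds because $\xi(\pm x_j,0)=\pm1$.

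The reflection $y\to-y$ corresponds to $\tau\to-\tau$, and the map $(x,y)\to(-x,-y)$ to $\tau\to\tau+\pi$. Hence the half $x>0$ of $\Gamma_j$ is $|\tau|<\pi/2$. By (\ref{sym}), $\theta$ is odd and $\theta(\tau+\pi)-\theta(\tau)$ is constant. So on that half, $\theta$ covers once the interval $|\theta|<(j-\frac12)\pi$. This interval contains $2\lfloor j/2\rfloor$ odd multiples of $\pi$, and its endpoints are not of that form. Since $\sum_{j=1}^n2\lfloor j/2\rfloor=\lfloor n^2/2\rfloor$, part 3 follows.
\end{proof}

\begin{remark}
For $n=2$ the four rings can be seen directly. In this case
$$
g+f=q^2y^4-p^2x^4-1-2px(x^2+1)+2iqy\left[px(x^2+y^2)+y^2-1\right].
$$
On $y=0$ this is negative at $x=0$ and near $x=-\infty$, and positive at $x=-1/p$, which gives the two equatorial rings. The bracket vanishes on the curve $y^2=(1-px^3)/(1+px)$, $0\le x\le p^{-1/3}$. Along this curve the real part goes from $p^2$ to a negative value, which gives a symmetric pair of rings with $x>0$ and $y\ne0$.
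\end{remark}

\section{The curvature at the rings}\label{scurv}

It remains to see that the zeros of $g+f$ are singularities of the metric, and not only of the potential.

\begin{theorem}\label{thcurv}
Each of the ring singularities in Theorems \ref{thslow} and \ref{thfast} is the endpoint of a spacelike curve of finite length, contained in the region $h>0$, along which an eigenvalue of the curvature operator of (\ref{metric}) is unbounded.
\end{theorem}

\begin{proof}
We use the standard form of the field equations (see \cite[Chapter 19]{St}). With $\Delta_0=\partial_\rho^2+\partial_z^2$ and with either of the complex coordinates $v=\rho\pm iz$, they give
\begin{equation}\label{field}
h\Delta\E=\E_\rho^2+\E_z^2,\qquad \gamma_v=\frac{\rho\,\E_v\,(\bar\E)_v}{2h^2},\qquad \Delta_0\gamma=-\frac{|\E_\rho|^2+|\E_z|^2}{4h^2}.
\end{equation}
The surface $t=\phi=0$ has metric $\Lambda(d\rho^2+dz^2)$, where $\Lambda=e^{2\gamma}/h$. Its Gauss curvature is $K=-(2\Lambda)^{-1}\Delta_0\log\Lambda$, and from (\ref{field}) we get
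\begin{equation}\label{gauss}
\Delta_0\log\Lambda=\frac{h_\rho}{\rho h}-\frac{\re(\E_\rho^2+\E_z^2)}{2h^2}.
\end{equation}

\noindent\textit{First step.} Put $w=1/\E$ and $u=\re w$. The equations (\ref{field}) also hold with $(w,u)$ in place of $(\E,h)$. By Lemma \ref{lorbit}, $w$ is an analytic local diffeomorphism near the ring. Choosing the sign in $v$ suitably, we have at the ring $w=w_{\bar v}=0$ and $w_v=w_\rho=c\ne0$. Apply $\partial_v$ to
\begin{equation}\label{weq}
u\Delta w=4w_vw_{\bar v}.
\end{equation}
At the ring, where $\rho=\rho_0$ and $u_v=c/2$, we obtain $\Delta w=2\Delta_0w$. That is, $\Delta w=2c/\rho_0$.

\medskip
\noindent\textit{Second step.} Choose $\theta\in(-\pi/2,\pi/2)$ with $\re(ce^{-3i\theta})\ne0$, and approach the ring along the curve $w=se^{i\theta}$, $s\to0^+$. On it $u=s\cos\theta$ and $h=s^{-1}\cos\theta>0$. By (\ref{weq}), $w_{\bar v}=u\,(1/(2\rho_0)+O(s))$, and (\ref{field}) gives $\gamma_v=c/(4u)+O(1)$. Since $c\,dv/ds=e^{i\theta}+O(s)$, we get $d\gamma/ds=1/(2s)+O(1)$. Hence $\Lambda/s^2$ stays between two positive constants, and the curve has finite length.

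On the other hand, $\E_\rho=-w_\rho/w^2$ and $\E_\rho^2+\E_z^2=u\Delta w/w^4$, so (\ref{gauss}) becomes
$$
\Delta_0\log\Lambda=-\frac{\re\left[c\,(e^{-2i\theta}+e^{-4i\theta})\right]}{\rho_0s\cos\theta}+O(1)=-\frac{2\re(ce^{-3i\theta})}{\rho_0s}+O(1).
$$
Therefore $|K|$ grows like $s^{-3}$.

\medskip
\noindent\textit{Third step.} The surface is fixed pointwise by the isometry $(t,\phi)\to(-t,-\phi)$. It is thus totally geodesic, and $K$ is a sectional curvature of (\ref{metric}). The bivectors fixed by this isometry are spanned by the unit tangent bivector of the surface and its Hodge dual. The curvature operator preserves this plane and, in vacuum, commutes with the Hodge star. Its eigenvalues on this plane consequently have real part $K$, up to the sign convention for the curvature.
\end{proof}

By a theorem of Chru\'sciel, Greuel, Meinel and Szybka \cite{CGMS}, the metric (\ref{metric}) extends smoothly across $h=0$ wherever $\rho>0$ and $\E$ is an analytic function of $(\rho,z)$. The rings found above are therefore the only singularities at the ordinary points with $\rho>0$. Our results say nothing about the segment $x=1$ when $q<1$, or about the branch circle $x=y=0$ when $q>1$. Nor do they cover non-integer values of the distortion parameter, for which the potential is no longer rational.

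\begin{thebibliography}{99}

\bibitem{AAK} V.~M. Adamjan, D.~Z. Arov and M.~G. Krein, Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur--Takagi problem, Math. USSR Sb. 15 (1971), 31--73.

\bibitem{Ba} D. Batic, The Tomimatsu--Sato metric reloaded, arXiv:2302.11888.

\bibitem{CGMS} P.~T. Chru\'sciel, G.-M. Greuel, R. Meinel and S.~J. Szybka, The Ernst equation and ergosurfaces, Class. Quantum Grav. 23 (2006), 4399--4414.

\bibitem{Co} C.~M. Cosgrove, New family of exact stationary axisymmetric gravitational fields generalising the Tomimatsu--Sato solutions, J. Phys. A 10 (1977), 1481--1524.

\bibitem{Er} F.~J. Ernst, New formulation of the axially symmetric gravitational field problem, Phys. Rev. 167 (1968), 1175--1178.

\bibitem{FKY} T. Fukuyama, K. Kamimura and S. Yu, Toda lattice and Tomimatsu--Sato solutions, J. Phys. Soc. Japan 64 (1995), 3201--3206.

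\bibitem{GR} G.~W. Gibbons and R.~A. Russell-Clark, Note on the Sato--Tomimatsu solution of Einstein's equations, Phys. Rev. Lett. 30 (1973), 398--399.

\bibitem{KH} H. Kodama and W. Hikida, Global structure of the Zipoy--Voorhees--Weyl spacetime and the $\delta=2$ Tomimatsu--Sato spacetime, Class. Quantum Grav. 20 (2003), 5121--5140.

\bibitem{KN} D. Kramer and G. Neugebauer, The superposition of two Kerr solutions, Phys. Lett. A 75 (1980), 259--261.

\bibitem{LB} T. Ledvinka and J. Bi\v c\'ak, Disk sources of the Kerr and Tomimatsu--Sato spacetimes: construction and physical properties, arXiv:1903.01726.

\bibitem{Mac} I.~G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem{Ma} V.~S. Manko, On the physical interpretation of the $\delta=2$ Tomimatsu--Sato solution, arXiv:1110.6564.

\bibitem{Ma2} V.~S. Manko et al., Exterior field of neutron stars: the singularity structure of vacuum and electrovac solutions, arXiv:2304.00067.

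\bibitem{MP} A.~R. Melikyan and A. Pinzul, A proof of Nakamura's conjecture, arXiv:2611.19558.

\bibitem{Na} A. Nakamura, Relation between Tomimatsu--Sato black holes and semi-infinite Toda lattices, J. Phys. Soc. Japan 62 (1993), 368--369.

\bibitem{Ne} G. Neugebauer, A general integral of the axially symmetric stationary Einstein equations, J. Phys. A 13 (1980), L19--L21.

\bibitem{St} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, Exact Solutions of Einstein's Field Equations, 2nd ed., Cambridge University Press, 2003.

\bibitem{Ta} T. Takagi, On an algebraic problem related to an analytic theorem of Carath\'eodory and Fej\'er and on an allied theorem of Landau, Japan. J. Math. 1 (1924), 83--93.

\bibitem{TS1} A. Tomimatsu and H. Sato, New exact solution for the gravitational field of a spinning mass, Phys. Rev. Lett. 29 (1972), 1344--1345.

\bibitem{TS2} A. Tomimatsu and H. Sato, New series of exact solutions for gravitational fields of spinning masses, Prog. Theor. Phys. 50 (1973), 95--110.

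\bibitem{TS3} A. Tomimatsu and H. Sato, Multi-soliton solutions of the Einstein equation and the Tomimatsu--Sato metric, Prog. Theor. Phys. Suppl. 70 (1981), 215--237.

\bibitem{Ya} M. Yamazaki, On the Kerr--Tomimatsu--Sato family of spinning mass solutions, J. Math. Phys. 18 (1977), 2502--2508.

\bibitem{YH} M. Yamazaki and S. Hori, Generalization of the Tomimatsu--Sato solutions, Prog. Theor. Phys. 57 (1977), 696--697.

\end{thebibliography}

\bigskip
\noindent\textit{Mathematics Subject Classification}: 83C15, 83C75, 30E05, 41A21.

\noindent\textit{Key words and phrases}: Tomimatsu--Sato solutions. Ernst equation. Ring singularities. Ergosurfaces. Wronskian determinants. Rational interpolation.

\end{document}
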